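# A short proof of sharp nonuniqueness for singular solutions of the periodic cubic NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng proved that the cubic nonlinear Schrödinger equation on the circle has a nonzero singular weak solution that is compactly supported in time and lies in $C_tH^\alpha\cap C_tL^p$ for all $\alpha<1/6$ and $p<3$. We give a self-contained proof consisting of one lemma and a passage to the limit. The residual is corrected one Fourier mode at a time. Each correction is a function of time multiplied by a sum of exponentials along an arithmetic progression. The same proof allows any Fourier weight that is $o(|n|^{1/6})$.

## 1. Statement

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\sigma\in\{-1,1\}$. We consider

$$
i\partial_tu+\partial_x^2u+\sigma|u|^2u=0\quad\text{on }(0,1)\times\mathbb T,\qquad u(0)=0. \tag{1}
$$

Put $e_n(x)=e^{2\pi inx}$ and $\langle n\rangle=(1+n^2)^{1/2}$. We write spatial Fourier series as $f=\sum_n f_n(t)e_n(x)$, and call $\{n:f_n\not\equiv0\}$ the *spectrum* of $f$. The norm $\|\cdot\|_\infty$ is the supremum over $t\in[0,1]$, and $C_tX$ means $C([0,1];X)$.

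Fix $s>0$ and set

$$
\mathfrak C(f,g,h)=\sum_{n_1,n_2,n_3\in\mathbb Z}\langle n_1-n_2+n_3\rangle^{-s}\,\big\|f_{n_1}\overline{g_{n_2}}\,h_{n_3}\big\|_\infty,
\qquad \mathfrak C(u)=\mathfrak C(u,u,u).
$$

If $\mathfrak C(u)<\infty$, the cubic term $\mathcal N(u)\in C_tH^{-s}$ is defined by the absolutely and uniformly convergent series

$$
\mathcal N(u)_n=\sum_{n_1-n_2+n_3=n}u_{n_1}\overline{u_{n_2}}\,u_{n_3}. \tag{2}
$$

**Definition** ([8, Definitions 2.4–2.6], following [4]). A function $u\in C_tH^{-s}$ is a *singular weak solution* of (1) if $\mathfrak C(u)<\infty$ and

$$
\int_0^1\Big(\big\langle u,\,i\partial_t\varphi+\partial_x^2\varphi\big\rangle+\sigma\big\langle\mathcal N(u),\varphi\big\rangle\Big)\,dt=0
\qquad\text{for all }\varphi\in C_c^\infty([0,1)\times\mathbb T). \tag{3}
$$

Here $\langle f,g\rangle=\sum_nf_n\overline{g_n}$.

The theorem to be reproved is the following. Peng's proof works for any fixed $s>3$, so we include this in the statement.

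**Theorem 1** (Peng [8, Theorem 1.1]). *Let $\sigma\in\{-1,1\}$ and $s>3$. There is a nonzero singular weak solution $u$ of (1), compactly supported in time in $(0,1)$, with*

$$
u\in\bigcap_{\alpha<1/6}C_tH^\alpha\ \cap\bigcap_{1\le p<3}C_tL^p .
$$

We prove a stronger statement, which takes no extra work. Let $I=(1/4,3/4)$. Let $\mathcal P$ be the space of finite sums $\sum f_n(t)e_n(x)$ with $f_n\in C_c^\infty(I;\mathbb C)$. For a weight $\omega:\mathbb Z\to[1,\infty)$ put

$$
\|f\|_\omega=\Big(\sum_n\omega(n)^2\|f_n\|_\infty^2\Big)^{1/2}.
$$

**Theorem 2.** *Let $\sigma\in\{-1,1\}$ and $s>7/3$, and suppose that $\omega(n)=o(|n|^{1/6})$ as $|n|\to\infty$. For every $v\in\mathcal P$ and $\delta>0$ there is a singular weak solution $u$ of (1) that vanishes for $t\notin I$ and satisfies $\|u-v\|_\omega\le\delta$.*

*Theorem 2 implies Theorem 1.* Take $\omega(n)=1+|n|^{1/6}/\log(2+|n|)$, any nonzero $v\in\mathcal P$, and $0<\delta<\|v\|_\omega$. Then $u\neq0$ and $\|u\|_\omega<\infty$. For each $\alpha<1/6$ we have $\langle n\rangle^\alpha\le C_\alpha\,\omega(n)$, so the Fourier series of $u$ converges in $C_tH^\alpha$. For $2\le p<3$, the Sobolev embedding $H^{1/2-1/p}\subset L^p$ gives $u\in C_tL^p$, since $1/2-1/p<1/6$. For $p<2$, use $L^2\subset L^p$. ∎

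## 2. Previous work and what is new

Bourgain [1] proved global well-posedness of the cubic NLS in $L^2(\mathbb T)$, with uniqueness in an auxiliary space. Guo, Kwon and Oh [5] proved unconditional uniqueness in $C_tH^{1/6}$. Christ [3] proved nonuniqueness of generalized solutions of the renormalized equation in $C_tH^\alpha$ for $\alpha<0$.

Gismondi, Ma, Pathak and Radu [4] introduced the solution class above for generalized KdV equations and proved nonuniqueness by intermittent convex integration; see also Pathak [7]. Peng [8] then proved Theorem 1, and his proof is the only one I know of. Related schemes have since been developed for KP equations [10] and a semilinear wave equation [9].

The main contribution of this paper is a simpler proof. It compares with [8] as follows.

| In [8] | Here |
|---|---|
| An intermittent slab, built by periodizing, truncating and renormalizing a special bump function (§4) | The sum $\sum_{j=1}^Ne_{k+jM}$ and a count of triples |
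| A two-carrier perturbation, with time cutoffs on growing intervals (§5.1) | One scalar amplitude $a(t)$ on a fixed interval |
| Separate estimates for the residual and for $\mathfrak C$, the latter by a case analysis of carrier frequencies (§§5.3–5.4) | One identity and one Cauchy–Schwarz estimate that serve both purposes |
| A sequence of intermittency exponents, seven inductive properties and seven parameter conditions (§§3, 5.5) | Choose $a$, then $M$, then $N$; the only inductive hypothesis is $u\in\mathcal P$ |

Three observations make this possible.

1. **Correct one mode at a time.** The correction $w$ can then have all its nonzero Fourier coefficients equal. There is no cancellation in $|w|^2w$, so $\mathfrak C(w)$ is exactly a norm of $|w|^2w$.
2. **An approximate cube root is enough.** The two carriers in [8] are introduced because the inverse of $z\mapsto|z|^2z$ is not differentiable at $0$. But the norm used for the residual involves no time derivative, so this inverse can be mollified in time. The resulting large derivative is absorbed by taking $N$ large afterwards.
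3. **The residual need not be small at each step.** Removing a mode raises $\mathfrak C$ by at most what the residual loses, up to an arbitrarily small error. The sum of the two therefore stays bounded, and it suffices to visit every mode infinitely often.

Theorem 2 also goes beyond the statement in [8]. It allows an arbitrarily slow loss relative to $H^{1/6}$, it lowers $s>3$ to $s>7/3$, and it approximates any prescribed $v\in\mathcal P$.

Several ideas are borrowed. Cancelling each mode of a residual by cubic interactions of higher frequencies goes back to Christ [3]. The weighted Wiener norm, and concentrated profiles with nonnegative Fourier coefficients on a sparse lattice, come from [4]. Inequality (c) below is a one-mode version of an estimate in [8, §5.4]. Dirichlet kernels were used as intermittent building blocks by Buckmaster and Vicol [2], and Fejér kernels by Radu [10]. Separate oscillation and concentration parameters appear in Modena and Székelyhidi [6]. No result from these papers is used in the proofs of Theorems 1 and 2.

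## 3. Removing one mode of the residual

Fix $\sigma$, $s$ and $\omega$ as in Theorem 2. Put

$$
L=i\partial_t+\partial_x^2,\qquad E(u)=Lu+\sigma|u|^2u,\qquad \|f\|_{\mathcal A}=\sum_n\langle n\rangle^{-s}\|f_n\|_\infty .
$$

If $u\in\mathcal P$, then the residual $E(u)$ also belongs to $\mathcal P$. By the triangle inequality,

$$
\|f\,\overline g\,h\|_{\mathcal A}\le\mathfrak C(f,g,h)\qquad(f,g,h\in\mathcal P). \tag{4}
$$

**Lemma.** *Let $u\in\mathcal P$, $k\in\mathbb Z$ and $\varepsilon>0$. Let $G=E(u)_k\,e_k$ be the $k$-th mode of the residual. There is $w\in\mathcal P$, with spectrum disjoint from that of $u$, such that*

- **(a)** $\|w\|_\omega\le\varepsilon$;
- **(b)** $\|E(u+w)-(E(u)-G)\|_{\mathcal A}\le\varepsilon$;
- **(c)** $\mathfrak C(u+w)\le\mathfrak C(u)+\|G\|_{\mathcal A}+\varepsilon$.

*Proof.* We take

$$
w(t,x)=\binom N2^{-1/3}a(t)\sum_{j=1}^Ne_{k+jM}(x),
$$

and choose first $a\in C_c^\infty(I)$, then the integer $M\geq1$, and then the integer $N\ge2$.

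**Choice of $a$.** Let $\rho=E(u)_k$. Define $b=-\sigma\rho|\rho|^{-2/3}$, with $b=0$ where $\rho=0$. Then $b$ is continuous, has compact support in $I$, and satisfies $\sigma|b|^2b=-\rho$. Mollifying $b$ gives $a\in C_c^\infty(I)$ with

$$
\big\|\sigma|a|^2a+\rho\big\|_\infty\le\varepsilon/3. \tag{5}
$$

**Choice of $M$.** Let $r_m$ be the number of triples $(j_1,j_2,j_3)\in\{1,\dots,N\}^3$ with $j_1-j_2+j_3=m$. The triples with $m=0$ correspond to the pairs $j_1<j_2$, so $r_0=\binom N2$. For every $m$, the pair $(j_1,j_2)$ determines $j_3$, so $r_m\le N^2\le4r_0$.

Each triple contributes the same coefficient $|a|^2a/r_0$ to $|w|^2w$, at the frequency $k+mM$. Hence

$$
|w|^2w=|a|^2a\sum_m\frac{r_m}{r_0}\,e_{k+mM}
\qquad\text{and}\qquad
\mathfrak C(w)=\big\||w|^2w\big\|_{\mathcal A}. \tag{6}
$$

The term $m=0$ equals $|a|^2a\,e_k$. The sum of the other terms has $\mathcal A$-norm at most

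$$
4\|a\|_\infty^3\sum_{|n-k|\ge M}\langle n\rangle^{-s}.
$$

This is the tail of a convergent series, and it does not depend on $N$. Fix $M>|k|$ so large that this quantity is at most $\varepsilon/3$ and that $k+M$ exceeds every frequency in the spectrum of $u$. Then the spectra of $u$ and $w$ are disjoint. By (5) and (6), for every $N\ge2$,

$$
\big\|\sigma|w|^2w+G\big\|_{\mathcal A}\le\frac{2\varepsilon}3,
\qquad\text{and therefore}\qquad
\mathfrak C(w)\le\|G\|_{\mathcal A}+\frac{2\varepsilon}3. \tag{7}
$$

**Choice of $N$.** We show that all remaining terms tend to zero as $N\to\infty$. Constants $C$ may depend on $a$, but not on $N$.

Since $k$ and $M$ are fixed, $\omega(k+jM)^2=o(j^{1/3})$ as $j\to\infty$. Thus

$$
\|w\|_\omega^2\le CN^{-4/3}\sum_{j=1}^N\omega(k+jM)^2\longrightarrow0. \tag{8}
$$

The coefficient of $Lw$ at $n=k+jM$ is $r_0^{-1/3}(ia'-4\pi^2n^2a)$. We have $k+jM\ge j$ because $M>|k|$, and $j^{2-s}=o(j^{-1/3})$ because $s>7/3$. Thus

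$$
\|Lw\|_{\mathcal A}\le CN^{-2/3}\sum_{j=1}^Nj^{2-s}\longrightarrow0. \tag{9}
$$

Finally, let

$$
R=\mathfrak C(w,u,u)+\mathfrak C(u,w,u)+\mathfrak C(u,u,w)+\mathfrak C(u,w,w)+\mathfrak C(w,u,w)+\mathfrak C(w,w,u).
$$

In each of these six sums, fix the output frequency $n=n_1-n_2+n_3$ and the frequency $\ell$ of one factor $u$. The two remaining frequencies then determine each other. By Cauchy–Schwarz and $\omega\ge1$, the sum over them is at most $\langle n\rangle^{-s}\|u_\ell\|_\infty$ times the product of the $\omega$-norms of the two remaining factors. Summing over $n$ and $\ell$ and using (8), we get

$$
R\le3\Big(\sum_n\langle n\rangle^{-s}\Big)\Big(\sum_\ell\|u_\ell\|_\infty\Big)\big(\|u\|_\omega\|w\|_\omega+\|w\|_\omega^2\big)\longrightarrow0. \tag{10}
$$

By (8)–(10), we can fix $N$ so that (a) holds and $\|Lw\|_{\mathcal A}+R\le\varepsilon/3$.

**Conclusion.** We have

$$
E(u+w)-(E(u)-G)=\big(\sigma|w|^2w+G\big)+Lw+\sigma\big(|u+w|^2(u+w)-|u|^2u-|w|^2w\big).
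$$

The last bracket is the sum of the six mixed products, so its $\mathcal A$-norm is at most $R$ by (4). The first inequality in (7) now gives (b). The same expansion gives $\mathfrak C(u+w)\le\mathfrak C(u)+\mathfrak C(w)+R$, and the second inequality in (7) gives (c). ∎

## 4. Proof of Theorem 2

Let $k_1,k_2,\dots$ be a sequence in which every integer occurs infinitely often. Put $u^{(0)}=v$. For $q\ge1$, apply the Lemma to $u^{(q-1)}$ with $k=k_q$ and $\varepsilon=\varepsilon_q:=2^{-q}\delta$. Call the removed mode $G^{(q)}$ and the correction $w^{(q)}$, and set $u^{(q)}=u^{(q-1)}+w^{(q)}$.

**The limit.** By (a), the series $u=v+\sum_{q\ge1}w^{(q)}$ converges in $C_tL^2$, and $\|u-v\|_\omega\le\delta$. The summands have pairwise disjoint spectra. Hence $u^{(q)}$ is the restriction of the Fourier series of $u$ to a finite set $F_q$, and the sets $F_q$ increase to the spectrum of $u$. In particular, for each $n$ we have $u_n=u^{(q)}_n\in C_c^\infty(I)$ for all large $q$. So $u$ vanishes for $t\notin I$.

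**Absolute summability.** Since $\|\cdot\|_{\mathcal A}$ is a sum over modes,

$$
\|E(u^{(q-1)})-G^{(q)}\|_{\mathcal A}=\|E(u^{(q-1)})\|_{\mathcal A}-\|G^{(q)}\|_{\mathcal A}.
$$

So (b) gives

$$
\|E(u^{(q)})\|_{\mathcal A}\le\|E(u^{(q-1)})\|_{\mathcal A}-\|G^{(q)}\|_{\mathcal A}+\varepsilon_q .
$$

When we add (c), the terms $\|G^{(q)}\|_{\mathcal A}$ cancel:

$$
\mathfrak C(u^{(q)})+\|E(u^{(q)})\|_{\mathcal A}\le\mathfrak C(u^{(q-1)})+\|E(u^{(q-1)})\|_{\mathcal A}+2\varepsilon_q .
$$

Now $\mathfrak C(u^{(q)})$ is the partial sum over $F_q^3$ of the nonnegative series defining $\mathfrak C(u)$. Therefore

$$
\mathfrak C(u)=\lim_{q\to\infty}\mathfrak C(u^{(q)})\le\mathfrak C(v)+\|E(v)\|_{\mathcal A}+2\delta<\infty .
$$

**The equation.** Fix $n$. The $n$-th coefficient of $|u^{(q)}|^2u^{(q)}$ is the partial sum of (2) over triples in $F_q^3$. Since $\mathfrak C(u)<\infty$, it converges uniformly to $\mathcal N(u)_n$. Also $u^{(q)}_n=u_n$ for large $q$. Hence

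$$
E(u^{(q)})_n\longrightarrow iu_n'-4\pi^2n^2u_n+\sigma\mathcal N(u)_n\qquad\text{uniformly on }[0,1].
$$

For the infinitely many $q$ with $k_q=n$, the $n$-th coefficient of $E(u^{(q-1)})-G^{(q)}$ is zero. For these $q$, (b) gives $\|E(u^{(q)})_n\|_\infty\le\langle n\rangle^s\varepsilon_q$. The limit is therefore zero:

$$
iu_n'-4\pi^2n^2u_n+\sigma\mathcal N(u)_n=0\qquad\text{for every }n\in\mathbb Z. \tag{11}
$$

Given a test function $\varphi$, multiply (11) by $\overline{\varphi_n}$ and integrate by parts in $t$. There are no boundary terms, because $u_n\in C_c^\infty(I)$. We obtain

$$
\int_0^1\Big(u_n\,\overline{\big(i\varphi_n'-4\pi^2n^2\varphi_n\big)}+\sigma\mathcal N(u)_n\,\overline{\varphi_n}\Big)\,dt=0 .
$$

We have $\|u_n\|_\infty\le\|u\|_\omega$ and $\|\mathcal N(u)_n\|_\infty\le\langle n\rangle^s\mathfrak C(u)$, while $\|\varphi_n\|_\infty$ and $\|\varphi_n'\|_\infty$ decay faster than any power of $|n|$. So we may sum over $n$ under the integral, which gives (3). This proves Theorem 2, and with it Theorem 1. ∎

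## 5. The endpoint

For completeness we recall why the exponent $1/6$ is sharp, following [8, Remark 1.3 and Lemma 2.7]. This section is not used above. It relies on the theorem of Guo, Kwon and Oh [5]: for either sign $\sigma$, a solution of the cubic NLS in $C([0,T];H^{1/6}(\mathbb T))$, with the ordinary product $|u|^2u$, is determined by its initial datum.

Let $u\in C_tH^{1/6}$ be a singular weak solution of (1), and put $S_Ku=\sum_{|n|\le K}u_ne_n$. By Dini's theorem, $S_Ku\to u$ in $C_tH^{1/6}$, and hence in $C_tL^3$ by Sobolev embedding. So $|S_Ku|^2S_Ku\to|u|^2u$ in $C_tL^1$. The Fourier coefficients of $|S_Ku|^2S_Ku$ are also partial sums of (2), so $\mathcal N(u)=|u|^2u$. Thus $u$ is an ordinary solution with zero datum, and $u=0$ by [5].

In particular, the hypothesis $\omega(n)=o(|n|^{1/6})$ in Theorem 2 cannot be weakened to $\omega(n)=O(|n|^{1/6})$.
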